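\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sH}{\mathscr H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\SM}{(\mathcal{SM})}
\newcommand{\SMl}{(\mathcal{SM}_\lambda)}

\title[Schr\"odinger--Maxwell systems on Hadamard manifolds]
{Schr\"odinger--Maxwell systems on Hadamard manifolds:
short proofs without symmetric compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the four main theorems of Farkas and Krist\'aly on
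Schr\"odinger--Maxwell systems on Hadamard manifolds. An exact expansion of the
energy shows that the coupling term requires no compactness, and Rellich's
theorem suffices for the other nonlinear term. This removes the compact
embedding of invariant Sobolev spaces, and a truncation removes non-smooth
critical point theory. The proofs work on every Hadamard manifold of dimension
$3\le n\le 6$, homogeneous or not.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}

Standing waves of a charged quantum particle moving in its own electrostatic
field are governed, in suitable units, by the Schr\"odinger--Maxwell system
\[
-\Delta u+u+e\phi u=f(x,u),\qquad -\Delta\phi=qu^2\qquad\text{in }\R^3 .
\]
Benci and Fortunato \cite{BF} showed how to eliminate the potential $\phi$ and
work with a functional of the amplitude $u$ alone. Much of the later theory
starts from this reduction; see Ruiz \cite{Ruiz} for $\R^3$, and Hebey and Wei
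\cite{HW} and Farkas \cite{Farkas} for compact manifolds.

Farkas and Krist\'aly \cite{FK} took up the problem on a \emph{Hadamard
manifold} $(M,g)$, that is, a complete simply connected manifold with sectional
curvature $\mathbf K\le0$. Their system is
\begin{equation}\tag{$\mathcal{SM}_\lambda$}
\begin{cases}
-\Delta_g u+u+e\phi u=\lambda\alpha(x)f(u)&\text{in }M,\\
-\Delta_g\phi+\phi=qu^2&\text{in }M,
\end{cases}
\end{equation}
with $e,q,\lambda>0$ and $f$ continuous. They proved a uniqueness theorem, a
rigidity theorem and two multiplicity theorems. The last two rest on a result of
Skrzypczak and Tintarev \cite{ST}: if $M$ is homogeneous and $G$ is a compact
connected group of isometries with exactly one fixed point, then the
$G$-invariant part of $H^1_g(M)$ embeds compactly in $L^p(M)$ for
$2<p<\frac{2n}{n-2}$. Such embeddings were developed further in \cite{FKM}, and
the same hypothesis on $G$ appears in \cite{KMS}. Appolloni, Molica Bisci and
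Secchi \cite{AMS} also rely on \cite{ST} for the oscillatory problem without
coupling; they minimize under pointwise constraints and then show that the
minimizers are local minima without these constraints.

Our purpose is to prove all four theorems by more elementary means. In
\cite{FK} the compact embedding serves to pass to the limit in the two nonlinear
terms, but neither term needs it. The coupling term only adds non-negative
quantities to the second-order remainder of the energy, see \eqref{identity}.
The right-hand side involves $u$ only through the finite measure
$\alpha\,{\rm d}v_g$, for which local compactness is enough. The three classes
of problems in \cite{FK} are then treated as follows.

\begin{itemize}
\item[A.] \emph{Poisson type.} Existence and uniqueness come from
\eqref{identity}, and invariance comes from uniqueness. No comparison principle
for the non-local operator and no second minimization are needed. Rigidity
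reduces to the fact that numbers $\ge1$ with product $1$ all equal $1$. This
replaces the integration over balls and the equality case of the volume
comparison theorem.
\item[B.] \emph{Sublinear terms.} The same identity gives lower semicontinuity
and the Palais--Smale condition, without \cite{ST} and without any weak
continuity of the coupling term.
\item[C.] \emph{Oscillatory terms.} The solutions are global minimizers of
truncated energies, already supplied by the argument for B. This replaces the
longest part of \cite{FK}: a constrained minimization, Szulkin's theory
\cite{Sz}, the non-smooth symmetric criticality principle \cite{KO}, and the
passage from a variational inequality to an equation.
\end{itemize}

The separate ingredients have precedents. Convexity and monotonicity of the
coupling term are recorded in \cite[\S2.2]{FK}, with reference to
\cite{KR,Ruiz}, and are used there for problem A; here they also take the place
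of compactness in B and C. Compactness from an integrable weight is a classical
device. For sublinear Schr\"odinger--Maxwell systems with such weights on $\R^3$,
see Krist\'aly and Repov\v s \cite{KR}, the closest earlier work for B, and
Barile \cite{Barile}. Minimizing after truncating $f$ is also classical, see Hess
\cite{Hess}. The version closest to our proof of C, including the test function
with a plateau, is that of Mart\'inez Aparicio and Torres-Latorre
\cite[\S3]{MT} for local equations on bounded domains. The first step of the
rigidity proof and the scheme ``minimum plus mountain pass'' in B are kept from
\cite{FK}.

\subsection{Statement of main results}

Throughout, $(M,g)$ is a Hadamard manifold of dimension $3\le n\le6$, a point
$x_0\in M$ is fixed, and $r=d_g(x_0,\cdot)$. Integrals are over $M$ and with
respect to ${\rm d}v_g$ unless indicated otherwise. We write $H=H^1_g(M)$ for
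the completion of $C_0^\infty(M)$ under the norm $\|\cdot\|$ given by
\[
\langle u,v\rangle=\int\big(g(\nabla_gu,\nabla_gv)+uv\big).
\]
A \emph{weak solution} of $\SMl$ is a pair $(u,\phi)\in H\times H$ such that
\begin{equation}\label{weak}
\langle u,v\rangle+e\int\phi uv=\lambda\int\alpha f(u)v,\qquad
\langle\phi,v\rangle=q\int u^2v\qquad\text{for all }v\in H .
\end{equation}
The system with $\lambda=1$ is denoted by $\SM$. For the multiplicity results we
assume:

\medskip
\noindent$(\mathbf H)$ \emph{$G$ is a group of isometries of $M$ fixing $x_0$,
and $\alpha\in L^1(M)\cap L^\infty(M)$ is non-negative, non-zero and
$G$-invariant.}

\begin{remark}
Theorems \ref{poisson}--\ref{oscillatory} contain the theorems with the same
numbers in \cite{FK}. There $M$ is homogeneous and, wherever a group occurs, $G$
is compact and connected with $x_0$ as its only fixed point and $\alpha$ is a
function of $r$. Such an $\alpha$ is invariant under every isometry fixing
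$x_0$. The multiplicity theorems of \cite{FK} also require $n\le5$. In
$(\mathbf H)$ the group may be trivial, in which case $\alpha$ need have no
symmetry.
\end{remark}

\noindent\textbf{A. Systems of Poisson type.} Here $f\equiv1$ and $\lambda=1$.

\begin{theorem}\label{poisson}
For every non-negative $\alpha\in L^2(M)$, system $\SM$ has exactly one weak
solution. Both of its components are non-negative and invariant under every
isometry that preserves $\alpha$.
\end{theorem}

Put $\mathbf s_0(t)=t$ and $\mathbf s_c(t)=\sinh(\sqrt{-c}\,t)/\sqrt{-c}$ for
$c<0$, and let $\mathbf{ct}_c=\mathbf s_c'/\mathbf s_c$. For a non-negative
$\alpha_0\in L^2((0,\infty),\mathbf s_c^{n-1}{\rm d}t)$, the radial form of $\SM$
in constant curvature $c$ is
\begin{equation}\tag{$\mathscr R$}
\begin{cases}
-h_1''-(n-1)\mathbf{ct}_c\,h_1'+h_1+eh_1h_2=\alpha_0&\text{in }(0,\infty),\\
-h_2''-(n-1)\mathbf{ct}_c\,h_2'+h_2=qh_1^2&\text{in }(0,\infty),\\
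\int_0^\infty\big((h_i')^2+h_i^2\big)\,\mathbf s_c^{n-1}\,{\rm d}t<\infty,&i=1,2.
\end{cases}
\end{equation}
Solutions of $(\mathscr R)$ are taken in
$W^{2,1}_{\rm loc}(0,\infty)\subset C^1(0,\infty)$, with the equations holding
almost everywhere. By Lemma \ref{profile} there is exactly one, denoted by
$(h_1^c,h_2^c)$. Likewise, a \emph{pointwise solution} of $\SM$ is a pair of
functions in $H\cap W^{2,1}_{\rm loc}(M\setminus\{x_0\})$ satisfying $\SM$ almost
everywhere.

\begin{theorem}\label{rigidity}
Suppose that $\mathbf K\le c\le0$. Let $\alpha=\alpha_0(r)\in L^2(M)$ be
non-negative, with all level sets of measure zero. Then the following are
equivalent:
\begin{itemize}
\item[\rm(i)] $(h_1^c(r),h_2^c(r))$ is the unique pointwise solution of $\SM$;
\item[\rm(ii)] $(M,g)$ is isometric to the simply connected space form of
curvature $c$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Lemma 3.2]{FK} the profiles are said to be smooth. By the first equation
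of $(\mathscr R)$ this requires $\alpha_0$ to be smooth, so for $L^2$ data the
equations have to be read almost everywhere. If $\alpha_0$ is continuous
(respectively smooth) on $(0,\infty)$, then $(\mathscr R)$ shows that the
profiles are $C^2$ (respectively smooth), and the equations in (i) hold at every
point of $M\setminus\{x_0\}$.
\end{remark}

\noindent\textbf{B. Systems with a sublinear term at infinity.} In B and C the
function $f:[0,\infty)\to\R$ is continuous and $F(s)=\int_0^sf(t)\,{\rm d}t$.
The hypotheses will force $f(0)=0$, and we set $f=F=0$ on $(-\infty,0)$.
Assume that
\begin{itemize}
\item[$(f_1)$] $f(s)=o(s)$ as $s\to0^+$;
\item[$(f_2)$] $f(s)=o(s)$ as $s\to\infty$;
\item[$(f_3)$] $F(s_0)>0$ for some $s_0>0$.
\end{itemize}

\begin{theorem}\label{sublinear}
Under $(\mathbf H)$ and $(f_1)$--$(f_3)$ there are
$\widetilde\lambda_0,\lambda_0>0$ such that:
\begin{itemize}
\item[\rm(i)] for $0<\lambda<\widetilde\lambda_0$, the only weak solution of
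$\SMl$ is $(0,0)$;
\item[\rm(ii)] for $\lambda\ge\lambda_0$, there are at least two non-zero,
non-negative, $G$-invariant weak solutions of $\SMl$.
\end{itemize}
\end{theorem}

\noindent\textbf{C. Systems with an oscillatory term.} Assume instead that
\begin{itemize}
\item[$(f_0^1)$] $\liminf_{s\to0^+}F(s)/s^2>-\infty$ and
$\limsup_{s\to0^+}F(s)/s^2=+\infty$;
\item[$(f_0^2)$] $f(s_j)<0$ along some sequence $s_j\to0$ in $(0,1)$.
\end{itemize}
Then $f(0)\le0$ by $(f_0^2)$, and $f(0)<0$ is excluded by $(f_0^1)$.

\begin{theorem}\label{oscillatory}
Under $(\mathbf H)$, $(f_0^1)$ and $(f_0^2)$, system $\SM$ has a sequence of
pairwise distinct, non-negative, $G$-invariant weak solutions $(u_j,\phi_j)$ with
$\|u_j\|\to0$ and $\|\phi_j\|\to0$.
\end{theorem}

\section{Preliminaries}

\subsection{Elements from Riemannian geometry}

We use the following standard facts. The letter $C$ denotes positive constants,
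and $B_R=\{r<R\}$.

\smallskip
\emph{Sobolev spaces.} On a Hadamard manifold, $H$ embeds continuously in
$L^p(M)$ for $2\le p\le\frac{2n}{n-2}$; see \cite{HS} and
\cite[Chapter 8]{Hebey}. We need only $p=3$, which is allowed since $n\le6$. It
gives
\begin{equation}\label{cubic}
\int|uvw|\le C\|u\|\,\|v\|\,\|w\|\qquad(u,v,w\in H).
\end{equation}
By Rellich's theorem, the restriction $H\to L^2(B_R)$ is compact. If $u\in H$ and
$t\ge0$, then $(u-t)_+\in H$, with gradient $\mathbf 1_{\{u>t\}}\nabla_gu$. Hence
\begin{equation}\label{trunc}
\|(u-t)_+\|^2\le\langle u,(u-t)_+\rangle .
\end{equation}

The remaining facts are needed only for Theorem \ref{rigidity}. First,
$C_0^\infty(M\setminus\{x_0\})$ is dense in $W^{1,2}(M\setminus\{x_0\})$, which
therefore equals $H$. To see this, truncate a given function to make it bounded,
cut it off near infinity and in $B_\eps$, and mollify; the cut-off at $x_0$ has
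Dirichlet integral $O(\eps^{n-2})$.

\smallskip
\emph{Normal coordinates.} Identify $M$ with $\R^n$ through $\exp_{x_0}$. The
space form of curvature $c\le0$ is $\R^n$ with the metric
$g_c={\rm d}r^2+\mathbf s_c(r)^2g_{\mathbb S^{n-1}}$. Rauch's comparison theorem
\cite[Chapter 11]{Lee} states that
\begin{equation}\label{rauch}
g\ge g_c\ \text{ if }\mathbf K\le c,\qquad g=g_c\ \text{ if }\mathbf K\equiv c .
\end{equation}
Write ${\rm d}v_g=J\,{\rm d}v_{g_c}$. The function $J$ is smooth and positive,
and $J(x_0)=1$. The expression of the Laplacian in polar coordinates gives, for
$h\in W^{2,1}_{\rm loc}(0,\infty)$,
\begin{equation}\label{laplace}
\Delta_g\big(h(r)\big)=h''(r)+\big((n-1)\mathbf{ct}_c(r)+\partial_r\log J\big)h'(r)
\quad\text{a.e.}
\end{equation}

\subsection{Variational framework}

We identify $H$ with its dual, so that derivatives of functionals are elements of
$H$. By \eqref{cubic} and the Riesz theorem, for each $u\in H$ the second
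equation in \eqref{weak} has a unique solution $\phi_u\in H$, and
\begin{equation}\label{lip}
\|\phi_w-\phi_u\|\le C\|w-u\|\,\|w+u\|\qquad(u,w\in H).
\end{equation}
Moreover $\phi_u\ge0$, since by \eqref{trunc} the function $v=(-\phi_u)_+$
satisfies $\|v\|^2\le-q\int u^2v\le0$. Set
\[
\sH(u)=\frac12\|u\|^2+\frac e{4q}\|\phi_u\|^2 .
\]

\begin{lemma}\label{key}
The functional $\sH$ is $C^1$ and sequentially weakly lower semicontinuous on
$H$. For all $u,v,w\in H$ we have
$\langle\sH'(u),v\rangle=\langle u,v\rangle+e\int\phi_uuv$ and
\begin{equation}\label{expand}
\|w-u\|\le\|\sH'(w)-\sH'(u)\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=u+v$. Expand $\|u+v\|^2$ and $\|\phi_u+(\phi_w-\phi_u)\|^2$, and use
$\langle\phi_w-\phi_u,\phi_u\rangle=q\int(2uv+v^2)\phi_u$. The result is
\begin{equation}\label{identity}
\sH(w)-\sH(u)-\langle u,v\rangle-e\int\phi_uuv
=\frac12\|v\|^2+\frac e2\int\phi_uv^2+\frac e{4q}\|\phi_w-\phi_u\|^2 .
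\end{equation}
By \eqref{cubic} and \eqref{lip}, the right-hand side is $O(\|v\|^2)$ as $v\to0$.
This gives the formula for $\sH'$, and the same two estimates show that $\sH'$ is
continuous. Since $\phi_u\ge0$, the identity also gives
\[
\sH(w)\ge\sH(u)+\langle\sH'(u),w-u\rangle+\tfrac12\|w-u\|^2 .
\]
Letting $w$ tend weakly to $u$ proves lower semicontinuity. Adding the same
inequality with $u$ and $w$ exchanged, we get
$\|w-u\|^2\le\langle\sH'(w)-\sH'(u),w-u\rangle$, and \eqref{expand} follows.
\end{proof}

\begin{lemma}\label{sign}
Let $\alpha\ge0$, let $f:\R\to\R$ be continuous, and let $(u,\phi)$ be a weak
solution of $\SMl$. Then:
\begin{itemize}
\item[\rm(a)] $\|u\|^2\le\lambda\int\alpha f(u)u$;
\item[\rm(b)] if $t\ge0$ and $f\le0$ on $[t,\infty)$, then $u\le t$;
\item[\rm(c)] if $f\ge0$ on $(-\infty,0]$, then $u\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\phi=\phi_u\ge0$. For (a), take $v=u$ in \eqref{weak}. For (b), take
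$v=(u-t)_+$; then \eqref{trunc} gives
$\|v\|^2\le\lambda\int\alpha f(u)v-e\int\phi uv\le0$. For (c), apply (b) with
$t=0$ to $(-u,\phi)$, which solves the system with nonlinearity $-f(-s)$.
\end{proof}

Let $H_G$ be the closed subspace of $G$-invariant functions in $H$, and put
\[
\cF(u)=\int\alpha F(u),\qquad \cE_\lambda=\sH-\lambda\cF .
\]
Both multiplicity theorems will follow from the next statement. Recall that a
$C^1$ functional $E$ satisfies the \emph{Palais--Smale condition} if every
sequence with $E(u_k)$ bounded and $E'(u_k)\to0$ has a convergent subsequence.

\begin{proposition}\label{main}
Assume $(\mathbf H)$. Let $f:\R\to\R$ be continuous, vanish on $(-\infty,0]$ and
satisfy $(f_2)$. Then for every $\lambda>0$ the restriction of $\cE_\lambda$ to
$H_G$ is $C^1$, attains its infimum and satisfies the Palais--Smale condition.
Each of its critical points $u$ gives a non-negative, $G$-invariant weak solution
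$(u,\phi_u)$ of $\SMl$.
\end{proposition}

\begin{proof}
\textsc{Step 1.} \emph{The weight.} Let $\mu=\alpha\,{\rm d}v_g$, a finite
measure. For $v\in H$, H\"older's inequality and \eqref{cubic} give
\[
\int\alpha v^2\le\|\alpha\|_{L^\infty}\int_{B_R}v^2
+C\|\alpha\|_{L^3(M\setminus B_R)}\|v\|^2 .
\]
If $u_k\rightharpoonup u$ in $H$, take $v=u_k-u$, and let first $k\to\infty$ and
then $R\to\infty$. Since $\alpha\in L^3(M)$, Rellich's theorem shows that
$u_k\to u$ in $L^2(\mu)$.

As $|f(s)|\le C(1+|s|)$, the map $u\mapsto f(u)$ is continuous on $L^2(\mu)$, by
dominated convergence along subsequences. So $\cF$ is $C^1$ on $L^2(\mu)$, with
differential $v\mapsto\int\alpha f(u)v$. It follows that $\cF$ is $C^1$ on $H$
and that
\begin{equation}\label{compact}
u_k\rightharpoonup u\ \text{in }H\quad\Longrightarrow\quad
\cF(u_k)\to\cF(u)\ \text{ and }\ \|\cF'(u_k)-\cF'(u)\|\to0 .
\end{equation}

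\textsc{Step 2.} \emph{Critical points.} We use the elementary Hilbert space
argument of Palais \cite{Palais}. For $\sigma\in G$, the map
$u\mapsto u\circ\sigma$ is an orthogonal transformation of $H$, and
$\phi_{u\circ\sigma}=\phi_u\circ\sigma$ by uniqueness. Thus this map preserves
$\cE_\lambda$, and $\cE_\lambda'(u\circ\sigma)=\cE_\lambda'(u)\circ\sigma$. For
$u\in H_G$ we conclude that $\phi_u$ and $\cE_\lambda'(u)$ lie in $H_G$. In
particular, $\cE_\lambda'(u)$ is also the derivative of the restriction. If it
vanishes, then $(u,\phi_u)$ satisfies \eqref{weak}, and $u\ge0$ by Lemma
\ref{sign}(c).

\textsc{Step 3.} \emph{Compactness.} By $(f_2)$, for each $\eps>0$ we have
$F(s)\le\eps s^2+C_\eps$. For small $\eps$ this gives
$\cE_\lambda(u)\ge\frac14\|u\|^2-C$. Hence minimizing sequences and Palais--Smale
sequences in $H_G$ are bounded, and we may assume that they converge weakly in
$H_G$. The weak limit of a minimizing sequence is a minimizer, by Lemma \ref{key}
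and \eqref{compact}. Along a Palais--Smale sequence,
$\sH'(u_k)=\cE_\lambda'(u_k)+\lambda\cF'(u_k)$ converges by \eqref{compact}, so
$(u_k)$ is a Cauchy sequence by \eqref{expand}.
\end{proof}

In both applications we test the energy on multiples of
\[
w_R=\min\{1,(R+1-r)_+\}.
\]
This function is Lipschitz, has compact support, takes values in $[0,1]$ and
equals $1$ on $B_R$. It belongs to $H_G$ because $G$ fixes $x_0$.

\section{Proof of the main results}

\subsection{Systems of Poisson type}

\begin{proof}[Proof of Theorem \ref{poisson}]
By Lemma \ref{key}, the weak solutions are the pairs $(u,\phi_u)$ with $u$ a
critical point of $\sH(u)-\int\alpha u$. This functional is sequentially weakly
lower semicontinuous and at least $\frac12\|u\|^2-\|\alpha\|_{L^2}\|u\|$, so it
has a minimizer $u$. At all critical points $\sH'$ takes the same value, so by
\eqref{expand} there is no other. Lemma \ref{sign}(c) gives $u\ge0$. If an
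isometry $\sigma$ preserves $\alpha$, then $(u\circ\sigma,\phi_u\circ\sigma)$ is
also a weak solution, and so equals $(u,\phi_u)$.
\end{proof}

Every pointwise solution of $\SM$ is a weak solution. Indeed, integration by
parts gives \eqref{weak} for $v\in C_0^\infty(M\setminus\{x_0\})$, and density
and \eqref{cubic} extend it to $v\in H$. Thus $\SM$ has at most one pointwise
solution.

\begin{lemma}\label{profile}
System $(\mathscr R)$ has exactly one solution $(h_1^c,h_2^c)$. It is
non-negative, and $(h_1^c(r),h_2^c(r))$ is the unique pointwise solution of $\SM$
on $(\R^n,g_c)$ with $\alpha=\alpha_0(r)$.
\end{lemma}

\begin{proof}
By \eqref{laplace} with $J=1$, the solutions of $(\mathscr R)$ are the profiles
of the radial pointwise solutions on $(\R^n,g_c)$. This proves uniqueness. By
Theorem \ref{poisson}, the weak solution on $(\R^n,g_c)$ is non-negative and
$O(n)$-invariant. So it has the form $(h_1(r),h_2(r))$, and the integrals in
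$(\mathscr R)$ are finite. Radial test functions in \eqref{weak} give the two
equations of $(\mathscr R)$ in the sense of distributions. All terms other than
$h_i''$ are locally integrable, so $h_i\in W^{2,1}_{\rm loc}(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
By \eqref{rauch} we have $J\ge1$, so
$\alpha_0\in L^2((0,\infty),\mathbf s_c^{n-1}{\rm d}t)$ and the profiles
$h_i=h_i^c$ are defined. If (ii) holds, then $g=g_c$ and (i) follows from Lemma
\ref{profile}.

Assume (i). Subtracting the second equations of $\SM$ and $(\mathscr R)$ and
using \eqref{laplace}, we obtain
\[
h_2'(r)\,\partial_rJ=0
\]
almost everywhere, and by continuity on all of $M\setminus\{x_0\}$. Suppose that
$h_2'$ vanishes on an open interval. By $(\mathscr R)$, the functions $h_2$,
$h_1=\sqrt{h_2/q}$ and $\alpha_0=h_1+eh_1h_2$ are then constant almost everywhere
on it, contrary to the hypothesis on the level sets. Hence $\{h_2'\ne0\}$ is
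dense in $(0,\infty)$. By continuity $\partial_rJ\equiv0$, so $J\equiv J(x_0)=1$.
The eigenvalues of $g$ with respect to $g_c$ are at least $1$ by \eqref{rauch},
and their product is $J^2=1$. Therefore $g=g_c$.
\end{proof}

\subsection{Systems with a sublinear term at infinity}

We use the mountain pass theorem \cite{AR} in the following form. Let $E$ be a
$C^1$ functional on a Hilbert space, satisfying the Palais--Smale condition, with
$E(0)=0$. If $\inf_{\|u\|=\rho}E(u)>0>E(w)$ for some $w$ and $0<\rho<\|w\|$,
then $E$ has a positive critical value.

\begin{proof}[Proof of Theorem \ref{sublinear}]
(i) By $(f_1)$--$(f_3)$, the number $c_f=\sup_{s>0}|f(s)|/s$ is finite and
positive. For any weak solution, Lemma \ref{sign}(a) gives
$\|u\|^2\le\lambda c_f\|\alpha\|_{L^\infty}\|u\|^2$. So $u=0$ and $\phi=\phi_u=0$
when $\lambda<\widetilde\lambda_0:=(c_f\|\alpha\|_{L^\infty})^{-1}$.

(ii) By dominated convergence, $\cF(s_0w_R)\to F(s_0)\|\alpha\|_{L^1}>0$ as
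$R\to\infty$. Fix $w=s_0w_R$ with $\cF(w)>0$, and let
$\lambda\ge\lambda_0:=2\sH(w)/\cF(w)$. Then $\cE_\lambda(w)<0$, so the minimizer
given by Proposition \ref{main} has negative energy.

By $(f_1)$ and $(f_2)$, for each $\eps>0$ we have
$F(s)\le\eps s^2+C_\eps|s|^3$. For small $\eps$, \eqref{cubic} gives
\[
\cE_\lambda(u)\ge\tfrac14\|u\|^2-C\|u\|^3 .
\]
The mountain pass theorem therefore applies on $H_G$ with small $\rho$, and gives
a critical point of positive energy. The two critical points are distinct and
non-zero, and Proposition \ref{main} turns them into the required solutions.
\end{proof}

\subsection{Systems with an oscillatory term}

\begin{proof}[Proof of Theorem \ref{oscillatory}]
The function $f^{(j)}(s)=f(\min\{s,s_j\})$ is continuous and bounded, and
vanishes for $s\le0$. By Proposition \ref{main}, the corresponding energy
$\cE^{(j)}$ with $\lambda=1$ has a minimizer $u_j\ge0$ on $H_G$, and
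$(u_j,\phi_{u_j})$ is a $G$-invariant weak solution of the truncated system.
Since $f^{(j)}<0$ on $[s_j,\infty)$, Lemma \ref{sign}(b) gives $u_j\le s_j$. So
$(u_j,\phi_{u_j})$ solves $\SM$ itself. By Lemma \ref{sign}(a) and \eqref{lip},
\[
\|u_j\|^2\le s_j\|\alpha\|_{L^1}\max_{[0,1]}|f|\to0,\qquad
\|\phi_{u_j}\|\le C\|u_j\|^2\to0 .
\]

It remains to show that $u_j\ne0$, since a sequence of non-zero elements tending
to zero has a subsequence of distinct terms. Fix $R$ with
$a=\int_{B_R}\alpha>0$. By $(f_0^1)$ there are $\ell,\delta>0$ with
$F(s)\ge-\ell s^2$ on $[0,\delta]$. Let $0<t\le\min\{\delta,s_j\}$. As
$\phi_{tw_R}=t^2\phi_{w_R}$ and $t<1$, we have $\sH(tw_R)\le t^2\sH(w_R)$.
Splitting the integral of $\alpha F(tw_R)$ between $B_R$ and its complement, we
get
\[
\cE^{(j)}(u_j)\le\cE^{(j)}(tw_R)
\le t^2\Big(\sH(w_R)+\ell\|\alpha\|_{L^1}-a\,\frac{F(t)}{t^2}\Big).
\]
By $(f_0^1)$ the right-hand side is negative for some such $t$. Hence $u_j\ne0$.
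\end{proof}

\begin{remark}
The proof also gives $\|u_j\|_{L^\infty}\le s_j\to0$. The test function in
\cite{FK} is supported in an annulus on which $\alpha$ has positive essential
infimum. For a merely measurable $\alpha$ there may be no such annulus; the
argument above needs only $\int_{B_R}\alpha>0$.
\end{remark}

\end{document}
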